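\documentclass[11pt,fleqn,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\D}{\mathrm D}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\par\noindent{\LARGE\bf
Differential substitutions and generalized symmetries\\ of (1+2)-dimensional Kolmogorov backward equations
\par}

\vspace{8mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We find all differential substitutions, of any order, from the fine Kolmogorov backward equation
$u_t+xu_y=x^2u_{xx}$ to (1+2)-dimensional linear ultraparabolic equations.
The new dependent and independent variables are allowed to be arbitrary smooth functions of the jet variables.
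Every nondegenerate substitution is the composition of a point transformation
and an operator from the universal enveloping algebra of ${\rm sl}(2,\mathbb R)$.
This extends the description of the point symmetry pseudogroup of this equation by Koval and Popovych
and includes a proof of their conjecture on its generalized symmetries.
For the equations $u_t+xu_y=|x|^\beta u_{xx}$ with arbitrary real~$\beta$,
we determine all generalized symmetries and all differential substitutions between them.
In the entire class of (1+2)-dimensional linear ultraparabolic equations,
we show that invertible substitutions are point transformations,
that generalized symmetries are affine in the jet variables,
and that the equation with $\beta=0$ has the largest space of symmetry operators of any bounded order.
}\par\vspace{4mm}

\section{Introduction}\label{sec:Intro}

Ultraparabolic equations entered probability theory with Kolmogorov's model of Brownian motion~\cite{kolm1934}.
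The backward equations with power diffusivity,
\begin{gather*}
\mathcal F_\beta\colon\quad u_t+xu_y=|x|^\beta u_{xx},\qquad\beta\in\mathbb R,
\end{gather*}
also arise in pricing path-dependent options~\cite{baru2001}.
They lie in the class~$\mathcal U$ of equations
\begin{gather*}
u_t+bu_y=a^2u_{xx}+a^1u_x+a^0u,\qquad a^2b_x\ne0,
\end{gather*}
whose coefficients are smooth functions of $(t,x,y)$.
Two members of this class have received special attention:
the remarkable Fokker--Planck equation~$\mathcal F_0$ and the fine Kolmogorov backward equation~$\mathcal F_2$.

The point transformations within~$\mathcal U$ and the point symmetries of~$\mathcal F_0$
were found by Koval, Bihlo and Popovych~\cite{kova2023}.
Koval and Popovych computed the point symmetry pseudogroup of~$\mathcal F_2$ in \cite[Theorem~1]{kova2024a}.
They also conjectured \cite[Section~6]{kova2024a} that, apart from the superposition of solutions,
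the generalized symmetries of~$\mathcal F_2$ are given by the polynomials in the operators
\begin{gather}\label{eq:sl2}
\p_y,\qquad x\p_x+y\p_y,\qquad 2xy\p_x+y^2\p_y+x.
\end{gather}
Koval, Dos Santos Cardoso-Bihlo and Popovych~\cite{kova2024b} then described
the point transformations between all the equations~$\mathcal F_\beta$.
In particular, for $x>0$ the involution
\begin{gather}\label{eq:Duality}
\tilde t=y,\quad\tilde x=\frac1x,\quad\tilde y=t,\quad\tilde u=\frac ux
\end{gather}
maps~$\mathcal F_\beta$ to~$\mathcal F_{5-\beta}$.
The generalized symmetries of~$\mathcal F_0$ were determined by D.~Popovych, Koval and R.~Popovych~\cite{popo2024}.
As far as we know, this case and the equivalent case $\beta=5$ were the only ones settled.

Point symmetries and linear generalized symmetries are both instances of differential substitutions,
i.e., of maps between equations in which the new variables depend on the old ones and on finitely many derivatives.
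Contact and Darboux transformations are further instances.
Darboux transformations of parabolic equations in two variables were studied in~\cite{tsar2009},
and some multidimensional ones were classified in~\cite{hobb2017}.
For results of B\"acklund type on transformations defined only on an equation, see~\cite{ande1993}.

Our main result, Theorem~\ref{thm:Main}, describes all nondegenerate differential substitutions
from~$\mathcal F_2$ to \emph{any} equation from~$\mathcal U$.
Each of them is a polynomial in the operators~\eqref{eq:sl2} followed by a point transformation.
No bound on the order and no linearity, projectability or invertibility is assumed.
Theorem~1 of~\cite{kova2024a} is the case of order zero with target~$\mathcal F_2$,
and the above conjecture is the case where the target is~$\mathcal F_2$ and the independent variables are unchanged.

In Section~\ref{sec:General} we reduce differential substitutions within~$\mathcal U$ to linear intertwining operators
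and prove that the invertible ones are point transformations.
Section~\ref{sec:Intertwining} contains a sharp bound for the dimensions of spaces of intertwining operators,
together with the determining equations for these operators.
The generalized symmetries of all the equations~$\mathcal F_\beta$ are found in Section~\ref{sec:GenSyms}.
The main theorem is proved in Section~\ref{sec:Fine}.
Section~\ref{sec:Power} treats substitutions from~$\mathcal F_\beta$ to~$\mathcal F_{\tilde\beta}$
for arbitrary exponents and gives examples that delimit the results.
Remaining questions are stated in Section~\ref{sec:Conclusion}.

\section{Differential substitutions in the general class}\label{sec:General}

All our considerations are local and smooth.
Functions are defined on \emph{boxes}, i.e., on products of open intervals.
Taking~$b$ as the new variable~$x$ and multiplying~$u$ by a suitable nonvanishing function,
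we bring any equation from~$\mathcal U$ to the form
\begin{gather*}
\mathcal L_{p,r}\colon\quad Lu=0,\qquad L:=\D_x^2-p(\D_t+x\D_y)-r,
\end{gather*}
where $p\ne0$ and~$r$ are functions of $(t,x,y)$.
Coordinates on the infinite prolongation of~$\mathcal L_{p,r}$ are $t$, $x$, $y$
and the derivatives $u_\alpha=\D_t^i\D_y^j\D_x^ku$ with $\alpha=(i,j,k)$, $k\in\{0,1\}$.
A \emph{differential function} is a smooth function of finitely many of these coordinates,
and $\D_t$, $\D_x$, $\D_y$ are the total derivatives restricted to the equation.
Up to equivalence, generalized symmetries are the vector fields $F\p_u$,
where $F$ is a differential function with $LF=0$ \cite[Chapter~5]{olve1993}.

\begin{definition}
Let $T$, $X$, $Y$ and~$U$ be differential functions such that
the total Jacobian of $(T,X,Y)$ with respect to $(t,x,y)$ does not vanish.
Let $\tilde\D_t$, $\tilde\D_x$, $\tilde\D_y$ be the linear combinations of $\D_t$, $\D_x$, $\D_y$
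that are dual to ${\rm d}T$, ${\rm d}X$, ${\rm d}Y$.
The map $\Phi\colon(\tilde t,\tilde x,\tilde y,\tilde u)=(T,X,Y,U)$ is a \emph{differential substitution}
from~$\mathcal L_{p,r}$ to~$\mathcal L_{\tilde p,\tilde r}$ if
\begin{gather*}
\tilde LU=0,\qquad\tilde L:=\tilde\D_x^2-\tilde p(T,X,Y)(\tilde\D_t+X\tilde\D_y)-\tilde r(T,X,Y).
\end{gather*}
It is \emph{nondegenerate} if there is no nonempty open set on which the form
\[
\tilde\theta:={\rm d}U-(\tilde\D_tU)\,{\rm d}T-(\tilde\D_xU)\,{\rm d}X-(\tilde\D_yU)\,{\rm d}Y
\]
vanishes identically.
It is \emph{invertible} if $t$, $x$, $y$ and~$u$ are smooth functions
of $T$, $X$, $Y$ and finitely many derivatives $\tilde\D_t^i\tilde\D_y^j\tilde\D_x^kU$.
\end{definition}

Where $\tilde\theta$ vanishes identically, $U$ is locally a function of $(T,X,Y)$,
so that all solutions are sent to a single one.
Nondegeneracy excludes only this trivial situation.

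Consider operators in total derivatives whose coefficients are differential functions.
We give~$\D_x$ weight one, $\D_t$ and~$\D_y$ weight two, and the coefficients weight zero.
If $M$ has weight at most~$m$, its symbol $\sigma_m(M)$ is obtained from the terms of weight~$m$
by replacing $(\D_t,\D_x,\D_y)$ with commuting variables $(\lambda,\xi,\mu)$.
Symbols multiply under composition.
At each point, the polynomial
\[
\ell:=\sigma_2(L)=\xi^2-p(\lambda+x\mu)
\]
is irreducible.
We call an operator \emph{reduced} if its degree in~$\D_x$ is at most one.
Modulo left multiples of~$L$, each operator equals a unique reduced one.
The reduction does not increase the weight, and it replaces the symbol by its remainder modulo~$\ell$.

A \emph{contact form} is a one-form that annihilates the total derivatives.
The above operators act on contact forms by Lie derivatives.
Put $\theta:={\rm d}u-u_t{\rm d}t-u_x{\rm d}x-u_y{\rm d}y$.
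The forms $\theta_\alpha:=\D_t^i\D_y^j\D_x^k\theta$ with $k\in\{0,1\}$ are a basis of the module of contact forms.
Thus each contact form equals~$Q\theta$ for a unique reduced operator~$Q$.

\begin{lemma}\label{lem:Symbol}
Let $M\omega=0$, where $M$ has weight at most~$m$
and the contact form~$\omega$ does not vanish identically on any nonempty open set.
Then $\ell$ divides $\sigma_m(M)$ at each point.
\end{lemma}

\begin{proof}
Write $\omega=Q\theta$ with reduced~$Q$.
Every open set contains an open subset on which $Q$ has some weight~$k$ and $\sigma_k(Q)$ vanishes nowhere.
The reduction of~$MQ$ is zero, and hence $\ell$ divides $\sigma_m(M)\sigma_k(Q)$ there.
Since $\ell$ is irreducible and $\deg_\xi\sigma_k(Q)\leqslant1$, it divides~$\sigma_m(M)$.
The remainder of~$\sigma_m(M)$ modulo~$\ell$ thus vanishes on a dense set, and therefore everywhere.
\end{proof}

Let $W$ be a function of $(t,x,y)$.
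An \emph{intertwining operator} from~$\mathcal L_{p,r}$ to~$\mathcal L_{p,r+W}$
is a linear differential operator~$Q$ with coefficients depending only on $(t,x,y)$
such that $(L-W)Q$ is a left multiple of~$L$.
We consider such operators modulo left multiples of~$L$.
For $W=0$, they are called \emph{symmetry operators} and form an associative algebra.

\begin{lemma}\label{lem:Linearity}
If a differential function~$F$ on~$\mathcal L_{p,r}$ satisfies $(L-W)F=0$, then $F=Qu+f(t,x,y)$,
where $Q$ is an intertwining operator and $f$ is a solution of~$\mathcal L_{p,r+W}$.
In particular, the characteristics of generalized symmetries of any equation from~$\mathcal U$ are affine in the variables~$u_\alpha$.
\end{lemma}

\begin{proof}
Consider the Hessian $H(F):=\sum F_{u_\alpha u_{\alpha'}}\theta_\alpha\otimes\theta_{\alpha'}$.
The total derivatives of the coordinates~$u_\alpha$ are linear in these coordinates.
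Hence $H$ commutes with the total derivatives, which act on tensors by the Leibniz rule, and $(L-W)H(F)=0$.

Suppose that $H(F)\ne0$, and let $m$ be the greatest total weight of its terms.
Encode the terms of weight~$m$ by a polynomial~$h$ in two sets of variables $(\lambda_i,\xi_i,\mu_i)$, $i=1,2$,
one for each tensor factor, and let $\ell_i$ be the corresponding copies of~$\ell$.
The terms of weight $m+2$ in $(L-W)H(F)$ are encoded by the remainder modulo $(\ell_1,\ell_2)$ of
\[
\big((\xi_1+\xi_2)^2-p(\lambda_1+\lambda_2)-px(\mu_1+\mu_2)\big)h\equiv2\xi_1\xi_2h.
\]
At each point, the quotient ring by $(\ell_1,\ell_2)$ is isomorphic to $\mathbb R[\xi_1,\mu_1,\xi_2,\mu_2]$
and has no zero divisors.
Therefore $h\in(\ell_1,\ell_2)$, and $h=0$ because $\deg_{\xi_i}h\leqslant1$.
This contradiction shows that $F=Qu+f$.
The equation for~$F$ then splits into the conditions on~$Q$ and~$f$.
\end{proof}

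This argument is a variant of the symbolic method of Gel'fand and Dikii~\cite{gelf1975}.
A general criterion for the linearity of symmetries is due to Shapovalov and Shirokov~\cite{shap1992};
it was applied to~$\mathcal F_0$ in~\cite{popo2024}.
Below we identify an operator~$Q$ with the substitution $(t,x,y,u)\mapsto(t,x,y,Qu)$.

\begin{theorem}\label{thm:General}
Let $\Phi$ be a differential substitution from~$\mathcal L_{p,r}$ to~$\mathcal L_{\tilde p,\tilde r}$.

(i) If $\Phi$ is nondegenerate, then $T$ and~$Y$ depend only on $(t,y)$, and
\begin{gather}\label{eq:Base}
X=\frac{Y_t+xY_y}{T_t+xT_y},\qquad (T_tY_y-T_yY_t)^2\,\tilde p(T,X,Y)=(T_t+xT_y)^5p.
\end{gather}
Moreover, $\Phi=\Psi\circ Q$, where $Q$ is a nonzero intertwining operator
from~$\mathcal L_{p,r}$ to some equation~$\mathcal L_{p,r+W}$,
and $\Psi$ is a point transformation of~$\mathcal L_{p,r+W}$ to~$\mathcal L_{\tilde p,\tilde r}$.

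(ii) If $\Phi$ is invertible, then it is a point transformation.
\end{theorem}

\begin{proof}
(i) The derivation $F\mapsto{\rm d}F-(\tilde\D_tF){\rm d}T-(\tilde\D_xF){\rm d}X-(\tilde\D_yF){\rm d}Y$
commutes with $\tilde\D_t$, $\tilde\D_x$, $\tilde\D_y$ and annihilates the functions of $(T,X,Y)$.
Applying it to $\tilde LU=0$ gives $\tilde L\tilde\theta=0$.
If $\tilde\D_x=a\D_t+b\D_x+c\D_y$, then $\sigma_4(\tilde L)=(a\lambda+c\mu)^2$.
Lemma~\ref{lem:Symbol} implies $a=c=0$, so that $\D_xT=\D_xY=0$.

Consequently, $\D_x$ annihilates the contact form $\sum T_{u_\alpha}\theta_\alpha$.
If this form were nonzero on an open set, then $\ell$ would divide~$\xi$ by Lemma~\ref{lem:Symbol}.
Thus $T=T(t,y)$ and, likewise, $Y=Y(t,y)$.

Now $\tilde\D_x=(\D_xX)^{-1}\D_x$, and $\tilde L$ has weight two.
Lemma~\ref{lem:Symbol} gives $(\D_xX)^2\sigma_2(\tilde L)=\ell$.
Since $\D_t+x\D_y=(T_t+xT_y)\tilde\D_t+(Y_t+xY_y)\tilde\D_y$ modulo~$\D_x$, this means that
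\[
(\D_xX)^2\tilde p=(T_t+xT_y)p,\qquad(\D_xX)^2\tilde pX=(Y_t+xY_y)p,
\]
which yields~\eqref{eq:Base}.
It follows that $X_x^2\tilde L=L+h^1\D_x+h^0$ with functions $h^0$ and~$h^1$ of $(t,x,y)$.
Choose a nonvanishing function $U^1(t,x,y)$ with $2U^1_x+h^1U^1=0$.
Then $(U^1)^{-1}X_x^2\tilde L\circ U^1=L-W$ for some function~$W(t,x,y)$,
and $U=U^1(Qu+f)$ by Lemma~\ref{lem:Linearity}.
We take $\Psi\colon(t,x,y,u)\mapsto\big(T,X,Y,U^1(u+f)\big)$.
The operator~$Q$ is nonzero because $\tilde\theta=U^1Q\theta$.

(ii) By invertibility, $\theta$ is a linear combination of ${\rm d}T$, ${\rm d}X$, ${\rm d}Y$
and total derivatives of~$\tilde\theta$.
The first three forms do not occur because $\theta$ is a contact form.
Hence $\Phi$ is nondegenerate, and $\theta=MQ\theta$ for an operator~$M$ in total derivatives.
In view of $(L-W)Q\theta=0$, we can assume that both $M$ and~$Q$ are reduced.
Consider an open set on which they have weights~$m$ and~$k$ and nowhere vanishing symbols.
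If $m+k>0$, then Lemma~\ref{lem:Symbol} for $MQ-1$ shows that $\ell$ divides $\sigma_m(M)\sigma_k(Q)$,
which is impossible.
The union of such sets is dense.
Thus $M$ and~$Q$ are multiplications by functions, and $MQ=1$.
\end{proof}

For point transformations, the relations~\eqref{eq:Base} are contained in \cite[Theorem~1]{kova2023}.

\section{Intertwining operators}\label{sec:Intertwining}

From now on all operators have coefficients depending only on $(t,x,y)$, and we write~$\p$ instead of~$\D$.
Besides its reduced form, an intertwining operator has a unique \emph{evolutionary form}~$Q$, which contains no~$\p_t$.
In this form the intertwining condition reads
\begin{gather}\label{eq:Evol}
(E+W/p)Q=QE,\qquad E:=-p^{-1}L=\p_t+x\p_y-p^{-1}\p_x^2+r/p,
\end{gather}
since the difference of the two sides contains no~$\p_t$.
Let $\Upsilon^n_W$ be the space of intertwining operators from~$\mathcal L_{p,r}$ to~$\mathcal L_{p,r+W}$
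on a given box whose evolutionary forms have order at most~$n$.

We use the following result of~\cite{popo2024}.
\emph{The algebra of symmetry operators of~$\mathcal F_0$ is generated by the Lie-symmetry operators
\begin{gather}\label{eq:Weyl}
\p_y,\quad\p_x+t\p_y,\quad2t\p_x+t^2\p_y+x,\quad3t^2\p_x+t^3\p_y-3(y-tx)
\end{gather}
and is isomorphic to the second Weyl algebra.
Its elements of order at most~$n$ form a space of finite dimension.}
We denote this dimension by~$d_n$.

The proof of the next theorem adapts the method of nilpotent approximation
and equations of weighted finite type, which goes back to Tanaka and Morimoto; see~\cite{krug2011,neus2009}.

\begin{theorem}\label{thm:Bound}
For all $p$, $r$, $W$ and~$n$, we have $\dim\Upsilon^n_W\leqslant d_n$.
An intertwining operator that vanishes on a nonempty open subset of the box is zero.
\end{theorem}

\begin{proof}
Near a point $m=(t_0,x_0,y_0)$, use the coordinates $\zeta=x-x_0$, $\tau=t-t_0$ and $\eta=y-y_0-x_0\tau$.
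Give them the degrees 1, 2 and~3, and give the corresponding derivatives the opposite degrees.
The Taylor expansions at~$m$ of~$E$ and of~$E+W/p$ have the same lowest homogeneous component
\[
E_m:=\p_\tau+\zeta\p_\eta-p(m)^{-1}\p_\zeta^2,
\]
which is of degree~$-2$.
Expand $Q\in\Upsilon^n_W$ as $\sum_{k\geqslant-3n}Q_k$.
Here $Q_k$ belongs to the finite-dimensional space~$\mathscr P_k$ of operators in $\p_\zeta$ and~$\p_\eta$
with polynomial coefficients that have degree~$k$ and order at most~$n$.
By~\eqref{eq:Evol}, the commutator $[E_m,Q_k]$ is a linear function of the components~$Q_j$ with $j<k$,
and this function depends smoothly on~$m$.

Let $N_k$ be the kernel of $[E_m,\,\cdot\,]$ on~$\mathscr P_k$.
Rescaling~$\tau$ and~$\eta$ by the factor~$p(m)$ turns~$E_m$ into a multiple of the operator of~$\mathcal F_0$.
Hence $\dim N_k$ is independent of~$m$, and $\sum_k\dim N_k\leqslant d_n$.
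In particular, there is~$k_0$ such that $N_k=0$ for $k>k_0$.
For such~$k$, the map $[E_m,\,\cdot\,]$ on~$\mathscr P_k$ has a left inverse that is smooth in~$m$.
By induction, each~$Q_k$ is a linear function, smooth in~$m$, of the components~$Q_j$ with $j\leqslant k_0$.

Let $\mathbf j(m)$ be the vector of the partial derivatives at~$m$ of the coefficients of~$Q$
up to a fixed order that is large enough to determine these components.
We have shown that the first derivatives of~$\mathbf j$ are linear functions of~$\mathbf j$ with smooth coefficients.
Along any curve, $\mathbf j$ thus satisfies a homogeneous linear system of ordinary differential equations,
and $Q=0$ whenever $\mathbf j$ vanishes at one point.
This proves the second claim.

Now fix~$m$.
Each nonzero~$Q$ has a lowest nonzero component~$Q_k$, which lies in~$N_k$.
The resulting finite filtration of~$\Upsilon^n_W$ gives $\dim\Upsilon^n_W\leqslant\sum_k\dim N_k\leqslant d_n$.
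\end{proof}

In the rest of the paper, the source equation is~$\mathcal F_\beta$ unless stated otherwise.
Due to the symmetry $(x,y)\mapsto(-x,-y)$, we assume $x>0$, so that $p=x^{-\beta}$ and $r=0$.
Write an operator in the reduced form
\[
Q=A(t,x,y,\p_t,\p_y)+B(t,x,y,\p_t,\p_y)\p_x,
\]
with the coefficients on the left, and regard $A$ and~$B$ as polynomials in $(\lambda,\mu)$.
Put $v:=p(\lambda+x\mu)$.
Eliminating $u_{xx}$ and its derivatives from $(L-W)Qu=0$, we obtain the determining equations
\begin{subequations}\label{eq:Det}
\begin{gather}
B_{xx}+2A_x=p(B_t+xB_y)+WB,\label{eq:Det1}\\
A_{xx}+2vB_x+v_xB=p(A_t+xA_y)+WA.\label{eq:Det2}
\end{gather}
\end{subequations}
For any function $\phi(t,y)$, they are preserved by the gauge transformation
\begin{gather}\label{eq:Gauge}
Q\mapsto{\rm e}^\phi Q,\qquad W\mapsto W-p(\phi_t+x\phi_y).
\end{gather}
We allow complex-valued solutions of~\eqref{eq:Det}.
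Their homogeneous components of degree~$k$ in $(\lambda,\mu)$ are denoted by~$A_k$ and~$B_k$.

\begin{lemma}\label{lem:Top}
Let $(A,B)$ be a nonzero solution of~\eqref{eq:Det} of degree~$n$ in $(\lambda,\mu)$.

(i) We have $B_n=0$, the polynomial $q:=A_n$ is independent of~$x$, and $g:=p^{1/2}B_{n-1}$ satisfies
\begin{gather}\label{eq:Top}
2(\lambda+x\mu)g_x+\mu g=p^{1/2}(q_t+xq_y)+p^{-1/2}Wq.
\end{gather}

(ii) Let $\mathscr R$ be a ring of smooth functions, or of their germs,
that contains $x$, $p^{\pm1/2}$, $W$ and all functions of $(t,y)$,
and is closed under partial differentiation and under integration with respect to~$x$.
Then the coefficients of~$A$ and~$B$ belong to~$\mathscr R$.
\end{lemma}

\begin{proof}
(i) The component of degree $n+1$ of~\eqref{eq:Det2} gives $(vB_n^2)_x=0$.
For fixed $(t,y)$, the polynomial $vB_n^2$ is therefore divisible by $\lambda+x\mu$ for all~$x$ from an interval,
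whence $B_n=0$.
The components of degree~$n$ of~\eqref{eq:Det1} and~\eqref{eq:Det2} give $q_x=0$ and~\eqref{eq:Top}.

(ii) We use descending induction on~$k$, starting from $k=n+1$.
Suppose that the coefficients of~$A_k$ belong to~$\mathscr R$,
and write $p^{1/2}B_{k-1}=\sum_{j<k}b_j\lambda^j\mu^{k-1-j}$, $b_k:=0$.
The component of degree~$k$ of~\eqref{eq:Det2} shows that
$2\p_xb_{j-1}+2x\p_xb_j+b_j\in\mathscr R$ for $j=k,\dots,1$.
Hence $b_{k-1},\dots,b_0\in\mathscr R$.
By~\eqref{eq:Det1}, the coefficients of~$A_{k-1}$ then belong to~$\mathscr R$ as well.
\end{proof}

We call a function \emph{elementary} if it is a finite sum of terms $h(t,y)x^e\ln^jx$
with $e\in\mathbb R$ and $j\in\mathbb N_0$.
The numbers~$e$ that occur are its \emph{exponents}.
The same terminology applies to polynomials in $(\lambda,\mu)$ with such coefficients.
If $W$ is elementary, then so are $A$ and~$B$ by Lemma~\ref{lem:Top}(ii).
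Put $\vartheta:=x\p_x$.
We will repeatedly use the following fact, which is seen from the highest power of~$\ln x$:
if $\varphi$ is a polynomial over $\mathbb C[\lambda,\mu]$ and $\varphi(e)\ne0$,
then $\varphi(\vartheta)$ is injective on the elementary expressions with the single exponent~$e$.

\begin{lemma}\label{lem:FineTop}
If $\beta=2$ and $W=\omega(t,y)/x$, then $q_t=0$ and $\mu g=q_y+\omega q$ in Lemma~\ref{lem:Top}.
\end{lemma}

\begin{proof}
The polynomial~$g$ is elementary, and~\eqref{eq:Top} becomes
\[
2\lambda x^{-1}\vartheta g+\mu(2\vartheta+1)g=x^{-1}q_t+q_y+\omega q.
\]
If $g\ne0$, then its least exponent belongs to $\{0,1\}$ and its greatest exponent belongs to $\{-1,-\frac12,0\}$.
In any case, $g$ is thus a polynomial in~$\ln x$,
and the equation splits into $2\lambda\vartheta g=q_t$ and $\mu(2\vartheta+1)g=q_y+\omega q$.
The second equation shows that $g$ does not involve~$\ln x$, and both claims follow.
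\end{proof}

\section{Generalized symmetries}\label{sec:GenSyms}

Denote by~$\Upsilon_\beta$ the algebra of symmetry operators of~$\mathcal F_\beta$.
It contains $\p_t$, $\p_y$ and
\[
S_\beta:=(2-\beta)t\p_t+x\p_x+(3-\beta)y\p_y.
\]
Taking commutators with~$\p_t$ and~$\p_y$ amounts to differentiating the pair $(A,B)$.
Eliminating~$A$ from~\eqref{eq:Det} will lead to the third-order operator
known from the theory of the resolvent of a Sturm--Liouville operator~\cite{gelf1975},
\begin{gather}\label{eq:N}
\begin{split}
\mathcal N&:=-\tfrac12\p_x^3+2v\p_x+v_x\\
&\phantom:=-\tfrac12x^{-3}\vartheta(\vartheta-1)(\vartheta-2)+\lambda x^{-1-\beta}(2\vartheta-\beta)+\mu x^{-\beta}(2\vartheta+1-\beta).
\end{split}
\end{gather}

\begin{lemma}\label{lem:N}
Let $\beta<3$ and $\beta\ne0$.
If $B(x,\lambda,\mu)$ and $c(\lambda,\mu)$ are polynomials in $(\lambda,\mu)$ with $\mathcal NB=cx^{-\beta}$,
then $B=0$ and $c=0$.
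\end{lemma}

\begin{proof}
The equation expresses $\p_x^3B_k$ in terms of~$B_{k-1}$ and~$c$.
By induction on~$k$, the polynomial~$B$ is elementary.
Suppose that $B\ne0$, and let $e_-$ and~$e_+$ be its least and greatest exponents.

Since $\beta<3$, only the last summand of~\eqref{eq:N} contributes to the exponent $e_+-\beta$.
This contribution either vanishes or equals the right-hand side.
Hence
\begin{gather}\label{eq:e+}
e_+\in\{0,\tfrac12(\beta-1)\},\quad\text{and in particular}\quad e_+<1.
\end{gather}
The same reasoning at the other end gives
$e_-\in\{1,\beta/2\}$ if $\beta>2$, $e_-=1$ if $\beta=2$, and $e_-\in\{0,1,2,3-\beta\}$ if $\beta<2$.
As $e_-\leqslant e_+<1$, we must have $\beta<2$ and $e_-=0$.

All exponents of~$B$ thus lie in $[0,1)$.
The first two summands of~\eqref{eq:N} then produce only exponents less than~$-\beta$,
whereas the third summand and the right-hand side have no such exponents.
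Hence the sum of the first two summands annihilates~$B$.
The greatest exponent in this equation gives $e_+=\beta/2$,
which contradicts~\eqref{eq:e+} because $\beta\ne0$.
\end{proof}

\begin{lemma}\label{lem:Poly}
Let $\beta<3$ and $\beta\ne0$.
Suppose that the pair $(A,B)$ of an element of~$\Upsilon_\beta$ is polynomial in $(t,y)$ of degree~$k$,
and let $(\bar A,\bar B)$ be its homogeneous component of degree~$k$ in $(t,y)$.
Then $\bar B=0$, $\bar A_x=0$ and
\begin{gather}\label{eq:Xi}
(3-\beta)\mu\bar A_t=(2-\beta)\lambda\bar A_y.
\end{gather}
\end{lemma}

\begin{proof}
If $k=0$, then~\eqref{eq:Det} with $W=0$ gives $2A_x=-B_{xx}$ and $\mathcal NB=0$.
Thus $B=0$ and $A_x=0$ by Lemma~\ref{lem:N}.
For arbitrary~$k$, we apply this to all derivatives of $(A,B)$ of order~$k$ in $(t,y)$
and obtain $\bar B=0$ and $\bar A_x=0$.

If $k=1$, we therefore have $A=c_1t+c_2y+A^0$,
where $c_1,c_2\in\mathbb R[\lambda,\mu]$, and $A^0$ and~$B$ do not depend on $(t,y)$.
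The system~\eqref{eq:Det} gives $\mathcal NB=x^{-\beta}(c_1+xc_2)$.
Since $\mathcal Nx=x^{-\beta}\big((2-\beta)\lambda+(3-\beta)x\mu\big)$, we get
\[
\mathcal N\big((3-\beta)\mu B-c_2x\big)=x^{-\beta}\big((3-\beta)\mu c_1-(2-\beta)\lambda c_2\big),
\]
and Lemma~\ref{lem:N} yields~\eqref{eq:Xi}.
For $k>1$, we apply this result to all derivatives of $(A,B)$ of order $k-1$ in $(t,y)$.
\end{proof}

\begin{theorem}\label{thm:GenSyms}
For every real~$\beta$, each generalized symmetry of~$\mathcal F_\beta$ is equivalent to a vector field $(Qu+f)\p_u$,
where $f$ is a solution of~$\mathcal F_\beta$ and $Q\in\Upsilon_\beta$ is a polynomial in Lie-symmetry operators.
More precisely:

(i) If $\beta\notin\{0,2,3,5\}$, then the monomials $S_\beta^k\p_t^i\p_y^j$ with $i,j,k\in\mathbb N_0$ form a basis of~$\Upsilon_\beta$.
Thus $\Upsilon_\beta$ is the universal enveloping algebra of $\langle\p_t,\p_y,S_\beta\rangle$.

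(ii) The algebra~$\Upsilon_2$ is generated by the operators~\eqref{eq:sl2}
and is isomorphic to the universal enveloping algebra of ${\rm sl}(2,\mathbb R)$.

(iii) The algebra~$\Upsilon_0$ is generated by the operators~\eqref{eq:Weyl}.
The algebras $\Upsilon_3$ and~$\Upsilon_5$ are the images of~$\Upsilon_2$ and~$\Upsilon_0$ under~\eqref{eq:Duality}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Linearity}, it suffices to find~$\Upsilon_\beta$.
The case $\beta=0$ is the cited result of~\cite{popo2024}.
The transformation~\eqref{eq:Duality} interchanges~$\p_t$ and~$\p_y$
and maps~$S_\beta$ to~$-S_{5-\beta}$ up to an additive constant.
We can therefore assume that $\beta\leqslant5/2$ and $\beta\ne0$.
By Theorem~\ref{thm:Bound}, the space $V^n$ of elements of~$\Upsilon_\beta$
whose evolutionary forms have order at most~$n$ is finite-dimensional.
It is invariant under commutators with $\p_t$, $\p_y$, $S_\beta$
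and, for $\beta=2$, with all the operators~\eqref{eq:sl2}.

(i) We have $[\p_t,S_\beta]=(2-\beta)\p_t$ and $[\p_y,S_\beta]=(3-\beta)\p_y$.
Thus $\mathop{\rm ad}\p_t$ and $\mathop{\rm ad}\p_y$ shift the generalized eigenspaces of $\mathop{\rm ad}S_\beta$
in the complexification of~$V^n$ by nonzero amounts, and so they are nilpotent.
Hence the pair $(A,B)$ of any $Q\in\Upsilon_\beta$ is polynomial in $(t,y)$, say of degree~$k$.
By Lemma~\ref{lem:Poly},
\[
\bar B=0,\qquad\bar A=c(\lambda,\mu)\big((2-\beta)t\lambda+(3-\beta)y\mu\big)^k
\]
with a rational function~$c$.
Both $c\lambda^k$ and $c\mu^k$ are polynomials, and therefore so is~$c$.
The reduced form of $S_\beta^k\,c(\p_t,\p_y)$ has the same component of degree~$k$ in $(t,y)$.
Subtracting it from~$Q$ and using induction on~$k$, we see that the listed monomials span~$\Upsilon_\beta$.
Their leading components show that they are linearly independent.

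(ii) Let $\Upsilon'$ be the subalgebra of~$\Upsilon_2$ generated by the operators~\eqref{eq:sl2}.
These operators span a copy of ${\rm sl}(2,\mathbb R)$ in which $\p_y$ is a nilpotent element.
The finite-dimensional module~$V^n$ is completely reducible
and hence is generated by the kernel of $\mathop{\rm ad}\p_y$.
Since $\Upsilon'$ is a submodule of~$\Upsilon_2$,
it suffices to prove that each $Q\in\Upsilon_2$ with $A_y=B_y=0$ belongs to~$\Upsilon'$.

By Lemmas~\ref{lem:Top}(i) and~\ref{lem:FineTop} with $\omega=0$,
differentiation with respect to~$t$ lowers the degree of $(A,B)$ in $(\lambda,\mu)$.
Thus $(A,B)$ is polynomial in~$t$, say of degree~$k$.
For $\beta=2$, the equation~\eqref{eq:Xi} reads $\bar A_t=0$, which forces $k=0$.
Lemma~\ref{lem:Poly} now shows that $Q$ is a polynomial in~$\p_t$ and~$\p_y$ with constant coefficients.
As observed in~\cite{kova2024a}, the operator~$\p_t$ coincides modulo~$L$ with the Casimir operator,
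\[
x^2\p_x^2-x\p_y=S_2^2-S_2-(2xy\p_x+y^2\p_y+x)\p_y\in\Upsilon'.
\]
Therefore $\Upsilon_2=\Upsilon'$.
The isomorphism of~$\Upsilon'$ with the enveloping algebra was shown in \cite[Section~6]{kova2024a}.
It follows from the algebraic independence of the usual principal symbols
$\mu$, $x\xi+y\mu$ and $2xy\xi+y^2\mu$ of the operators~\eqref{eq:sl2}.
\end{proof}

The case $\beta=2$ of Theorem~\ref{thm:GenSyms} is the conjecture of Koval and Popovych.

\section{Differential substitutions of the fine equation}\label{sec:Fine}

We now allow the independent variables to change and the target to be any equation from~$\mathcal U$.

\begin{theorem}\label{thm:Main}
Every nondegenerate differential substitution from the fine Kolmogorov backward equation~$\mathcal F_2$
to an equation $\mathcal L\in\mathcal U$ has the form $\Psi\circ Q$,
where $Q$ is a nonzero element of the algebra generated by the operators~\eqref{eq:sl2}
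and $\Psi$ is a point transformation of~$\mathcal F_2$ to~$\mathcal L$.
In particular, the nondegenerate differential substitutions from~$\mathcal F_2$ to itself are precisely
\begin{gather}\label{eq:Main}
\tilde t=t+t_0,\quad
\tilde x=\frac{ad-bc}{(cy+d)^2}\,x,\quad
\tilde y=\frac{ay+b}{cy+d},\quad
\tilde u=\exp\left(\frac{cx}{cy+d}\right)(Qu+f),
\end{gather}
where $t_0$, $a$, $b$, $c$ and~$d$ are constants with $ad-bc=\pm1$, $Q$ is as above, and $f$ is a solution of~$\mathcal F_2$.
Such a substitution is invertible if and only if $Q$ is a constant.
\end{theorem}

The main task is to determine the functions~$W$ for which the system~\eqref{eq:Det} with $\beta=2$ has a nonzero solution.
Write the box as $\Omega\times I$, where $(t,y)\in\Omega$ and $x\in I$.
By Theorem~\ref{thm:Bound}, a nonzero solution remains nonzero on every smaller box.
We first control the dependence of~$W$ on~$x$ by continuing it to complex values of~$x$.

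\begin{lemma}\label{lem:WElem}
Suppose that $\beta=2$ and that~\eqref{eq:Det} has a nonzero solution.
Then each nonempty open subset of~$\Omega$ contains a rectangle~$O$ such that on $O\times I$
the function~$W$ is a finite linear combination, with coefficients depending on $(t,y)$,
of integer powers of~$x$ and of the powers $x^{-5/2-j}$, $j\in\mathbb N_0$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:Top} over a rectangle in the given subset and put $(\lambda,\mu)=(-s,1)$.
Then $q$ and $g=\sum_{j<n}g_js^j$ become polynomials in~$s$, and~\eqref{eq:Top} reads
\begin{gather}\label{eq:TopFine}
2(x-s)g_x+g=x^{-1}q_t+q_y+xWq.
\end{gather}
Choose a smaller rectangle~$O$ on which $q$ is nonzero, has a constant degree~$N$ in~$s$
and has a constant number of distinct complex roots.
These roots~$s_i(t,y)$ are then smooth and have constant multiplicities~$m_i$.
We can also assume that each root vanishes either identically or nowhere on~$O$.

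The coefficients of~$s^j$ with $j>N$ in~\eqref{eq:TopFine} give $2\p_xg_{j-1}=(2\vartheta+1)g_j$, where $g_n:=0$.
Thus the functions~$g_j$ with $j\geqslant N$ are polynomials in~$x$.
Let $\gamma_{ik}$, $0\leqslant k<m_i$, be the Taylor coefficients of~$g$ at $s=s_i$.
By~\eqref{eq:TopFine},
\begin{gather}\label{eq:Jets}
\big(2(x-s_i)\p_x+1\big)\gamma_{ik}=2\p_x\gamma_{i,k-1}+a_{ik}x^{-1}+b_{ik},\qquad\gamma_{i,-1}:=0,
\end{gather}
where $a_{ik}$ and~$b_{ik}$ depend only on $(t,y)$.
By Hermite interpolation, $g_0,\dots,g_{N-1}$ are linear combinations of the~$\gamma_{ik}$
and of the~$g_j$ with $j\geqslant N$, with coefficients smooth in $(t,y)$.
The coefficient of~$s^N$ in~\eqref{eq:TopFine} then determines~$W$.

If $s_i=0$, then induction on~$k$ shows that $\gamma_{ik}$ is a polynomial in~$x^{-1/2}$.
No logarithms appear since the right-hand side of~\eqref{eq:Jets} never contains the power~$x^{-1/2}$.
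We will prove that $\gamma_{ik}$ is independent of~$x$ if $s_i\ne0$.
Then $g$ is a combination of integer powers of~$x$ and of the powers $x^{-1/2-j}$, $j\in\mathbb N_0$.
Since $(2\vartheta+1)x^{-1/2}=0$, the lemma will follow from~\eqref{eq:TopFine}.

Fix a nonzero root~$s_i$, a point of~$O$, and a point $x_0\in I$ that is not a root at this point.
By~\eqref{eq:Jets}, each~$\gamma_{lk}$ continues analytically in~$x$ from~$x_0$ along all paths in $\mathbb C\setminus\{0,s_l\}$,
with smooth dependence on nearby values of~$(t,y)$.
Take a path that avoids zero and all the roots and ends in a small disc around~$s_i$, and put $z:=x-s_i(t,y)$.
The operator $2z\p_z+1$ is invertible on the holomorphic functions in this disc
and on the span of $z^{-3/2},z^{-5/2},\dots$, and its kernel is spanned by~$z^{-1/2}$.
Hence the continuation of each~$\gamma_{ik}$ is the sum of a holomorphic function
and a \emph{singular part}, which is a finite combination of the powers $z^{-1/2-j}$, $j\in\mathbb N_0$.
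The functions~$\gamma_{lk}$ with $l\ne i$ are holomorphic in the disc, and so $g$ has a decomposition of the same kind.

We claim that the singular part of~$g$ vanishes.
Suppose that it does not.
After a small shift of the chosen point of~$O$, we can assume that near this point
the lowest term of the singular part is $g_*z^{-1/2-j}$ with a fixed~$j$ and a nowhere vanishing polynomial~$g_*$ in~$s$.
The lowest term on the left-hand side of~\eqref{eq:TopFine} is then $(2j+1)(s-s_i)g_*z^{-3/2-j}$.
Therefore the expansion of~$W$ starts with $z^{-3/2-j}$, and the coefficient of this power does not vanish.

Consider the germs at the chosen point that continue analytically in~$x$ along the path, smoothly in $(t,y)$,
to finite sums of terms $z^{k/2}(\ln z)^lh(t,y,z)$,
where $k\in\mathbb Z$, $l\in\mathbb N_0$, and $h$ is smooth and holomorphic in~$z$ in the disc.
They form a ring as in Lemma~\ref{lem:Top}(ii).
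Thus $A$ and~$B$ have such continuations, which still satisfy~\eqref{eq:Det}.
Let $e$ be the least exponent of~$z$ in the expansion of the pair $(A,B)$.
We have $e\leqslant-\frac12$ because $B_{n-1}=xg$.
All terms of~\eqref{eq:Det} except $(A,B)_{xx}$ and $W(A,B)$ have holomorphic coefficients
and involve at most one differentiation, so their exponents are at least $e-1$.
If $j\geqslant1$, then the nonzero term of exponent $e-\frac32-j<e-2$ in $W(A,B)$ cannot cancel.
If $j=0$, then the term of exponent $e-2$ in $(A,B)_{xx}$ cannot cancel, and it is nonzero since $e(e-1)\ne0$.
This contradiction proves the claim.

It follows that every branch of $(\gamma_{ik})_{k<m_i}$ is holomorphic at $x=s_i$.
The triangular system~\eqref{eq:Jets} has only one solution that is holomorphic there.
Hence all branches coincide, and each~$\gamma_{ik}$ is holomorphic on $\mathbb C\setminus\{0\}$.
Assume by induction that $\p_x\gamma_{i,k-1}=0$, and write $\gamma_{ik}=\sum_{j\in\mathbb Z}c_jx^j$.
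Then
\[
(2j+1)c_j=2s_i(j+1)c_{j+1}\quad\text{for}\quad j\ne-1,0.
\]
If $c_1\ne0$, the series diverges for $|x|>|s_i|$, and if $c_{-1}\ne0$, it diverges for $|x|<|s_i|$.
Thus $c_1=c_{-1}=0$, and then $c_j=0$ for all $j\ne0$.
Since $x_0$ was an arbitrary point of~$I$ other than the roots, $\gamma_{ik}$ is independent of~$x$ on~$I$.
\end{proof}

\begin{lemma}\label{lem:WGauge}
If $\beta=2$ and~\eqref{eq:Det} has a nonzero solution, then $x^2W=\phi_t+x\phi_y$ for some function $\phi(t,y)$.
\end{lemma}

\begin{proof}
We need to show that $x^2W=\omega^0(t,y)+x\omega^1(t,y)$ with $\omega^1_t=\omega^0_y$.
By continuity, it suffices to prove this over a dense subset of~$\Omega$.
Take a rectangle~$O$ from Lemma~\ref{lem:WElem},
so small that each coefficient of~$W$ vanishes either identically or nowhere on it.
Over~$O$, the polynomials $A$ and $G:=B/x$ are elementary, and~\eqref{eq:Det} takes the form
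\begin{subequations}\label{eq:DetFine}
\begin{gather}
\vartheta(\vartheta+1)G+2\vartheta A=G_t+xG_y+x^2WG,\label{eq:DetFine1}\\
\vartheta(\vartheta-1)A+2(\lambda+x\mu)\vartheta G+x\mu G=A_t+xA_y+x^2WA.
\end{gather}
\end{subequations}
Apart from multiplication by~$x^2W$, each operation here raises exponents by zero or one.
If $x^2W$ had an exponent greater than one or less than zero,
then the product of its extreme term with the corresponding extreme term of $(A,G)$ could not cancel.
Hence the exponents of~$x^2W$ lie in $[0,1]$, and $x^2W=\omega^0+x\omega^1$ by Lemma~\ref{lem:WElem}.

After a gauge transformation~\eqref{eq:Gauge}, we have $x^2W=x\omega(t,y)$, where $\omega_t=\omega^1_t-\omega^0_y$.
The coefficient of the highest power of~$\ln x$ in $(A,G)$ is again a nonzero solution of~\eqref{eq:DetFine}.
We can thus assume that $(A,G)$ contains no logarithms.
Let $n$ be its degree in $(\lambda,\mu)$, $q=A_n$ and $g=G_{n-1}$.
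Lemma~\ref{lem:FineTop} gives $q_t=0$ and $\mu g=q_y+\omega q$; in particular, $g_x=0$.
The component of degree $n-1$ of~\eqref{eq:DetFine1} is
\[
2\vartheta A_{n-1}=g_t+x(g_y+\omega g).
\]
In the absence of logarithms, its left-hand side has no term of exponent zero.
Therefore $g_t=0$, which is also true for $n=0$, when $g=0$.
Differentiating $\mu g=q_y+\omega q$ with respect to~$t$, we obtain $\omega_tq=0$.
Thus $\omega_t=0$ on a nonempty open subset of~$O$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By Theorem~\ref{thm:General}, the substitution equals $\Psi'\circ Q'$,
where $\Psi'$ is a point transformation and $Q'$ is a nonzero intertwining operator for some~$W$.
By Lemma~\ref{lem:WGauge} and~\eqref{eq:Gauge}, the operator $Q:={\rm e}^\phi Q'$ belongs to~$\Upsilon_2$.
We absorb the factor~${\rm e}^{-\phi}$ into~$\Psi'$ and apply Theorem~\ref{thm:GenSyms}(ii).

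If $\mathcal L=\mathcal F_2$, then $\Psi$ is a point symmetry.
By \cite[Theorem~1]{kova2024a}, the point symmetries are the transformations~\eqref{eq:Main} with a nonzero constant~$Q$.%
\footnote{%
The multiplier in~\eqref{eq:Main} is $\exp(-xY_{yy}/(2Y_y))$, as derived in the proof of that theorem.
In the statement of the theorem in the preprint, the sign of the exponent is misprinted.
}
This gives~\eqref{eq:Main}.
Conversely, these maps are differential substitutions, and they are nondegenerate by Theorem~\ref{thm:Bound}.
The last claim follows from Theorem~\ref{thm:General}(ii),
since the operators of order zero in~$\Upsilon_2$ are constants.
\end{proof}

\section{Substitutions between equations with power diffusivity}\label{sec:Power}

When the target also has power diffusivity, the same factorization holds for all exponents.

\begin{theorem}\label{thm:Power}
For any $\beta,\tilde\beta\in\mathbb R$, every nondegenerate differential substitution
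from~$\mathcal F_\beta$ to~$\mathcal F_{\tilde\beta}$ has the form $\Psi\circ Q$,
where $Q$ is a nonzero element of the algebra~$\Upsilon_\beta$ described in Theorem~\ref{thm:GenSyms}
and $\Psi$ is a point transformation of~$\mathcal F_\beta$ to~$\mathcal F_{\tilde\beta}$.
Such substitutions exist if and only if $\tilde\beta\in\{\beta,5-\beta\}$.
\end{theorem}

\begin{proof}
Using~\eqref{eq:Duality} and reflections, we assume that $\beta,\tilde\beta\leqslant5/2$ and $x,X>0$.
The relations~\eqref{eq:Base} are the same as for point transformations, cf.~\cite{kova2024b}.
They give $x^\beta(T_tY_y-T_yY_t)^2=X^{\tilde\beta}(T_t+xT_y)^5$ and hence the identity of rational functions of~$x$
\[
\frac{\tilde\beta Y_y}{Y_t+xY_y}+\frac{(5-\tilde\beta)T_y}{T_t+xT_y}=\frac\beta x.
\]
The two denominators on the left are not proportional.
If $T_y\ne0$, then comparing poles gives $T_t=Y_y=0$ and $\beta=\tilde\beta=5/2$,
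and composition with~\eqref{eq:Duality} leads to the case $T_y=0$.
In that case we obtain
\[
\tilde\beta=\beta,\qquad\beta Y_t=0,\qquad T_t>0,\qquad|Y_y|^{2-\beta}=T_t^{3-\beta}.
\]
This proves the last claim of the theorem.

If $\beta\ne0,2$, then $T_t$ and~$Y_y$ are constants.
After composition with shifts and with a scaling generated by~$S_\beta$, we have $(T,X,Y)=(t,x,y)$,
and Lemma~\ref{lem:Linearity} with $W=0$ applies.
The case $\beta=2$ is covered by Theorem~\ref{thm:Main}.

Let $\beta=0$, where the sign of~$X$ plays no role.
We have $T_t=\rho^2$ and $Y=\rho^3y+\chi$ with functions $\rho\ne0$ and~$\chi$ of~$t$,
and $X=\rho x+3\rho_ty+\rho^{-2}\chi_t$.
In the proof of Theorem~\ref{thm:General} we get $h^1=(X_t+xX_y)/\rho$.
Thus we can take $U^1={\rm e}^{-h}$ with
\[
h=\frac{\rho_t}\rho x^2+\frac{3\rho_{tt}}{2\rho}xy+\frac{(\rho^{-2}\chi_t)_t}{2\rho}x,
\quad\text{which gives}\quad W=h_x^2+h_{xx}-h_t-xh_y.
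\]
The function~$W$ is a polynomial of degree at most two in~$x$, and the coefficient of~$x^2$ is $\frac52\rho\,(1/\rho)_{tt}$.
By Lemma~\ref{lem:Top}(ii), $A$ and~$B$ are polynomials in~$x$,
and by Theorem~\ref{thm:Bound} the pair $(A,B)$ is nonzero on every open set.
The terms of~\eqref{eq:Det} without~$W$ raise the degree in~$x$ by at most one.
Hence $(1/\rho)_{tt}=0$, i.e., $\rho=(ct+d)^{-1}$ and $T=(at+b)/(ct+d)$ with $ad-bc=1$.
For each such~$T$, the equation~$\mathcal F_0$ has a point symmetry
with $\tilde t=T$ and $\tilde y=(ct+d)^{-3}y$ \cite{kova2023}.
Composing with its inverse, we can assume that $T=t$ and $\rho=1$, so that
\[
W=-\tfrac12\chi_{ttt}x+\tfrac14\chi_{tt}^2.
\]
Since $W_y=0$, differentiation of coefficients with respect to~$y$ acts on~$\Upsilon^n_W$.
This space is finite-dimensional, and it is nonzero for large~$n$.
Therefore~\eqref{eq:Det} has a nonzero complex solution with $(A,B)_y=\kappa(A,B)$ for some $\kappa\in\mathbb C$.
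For this solution, the only terms of~\eqref{eq:Det} that raise the degree in~$x$ are $x(\kappa-\frac12\chi_{ttt})(A,B)$.
Hence $\chi_{ttt}$ is constant, and $W=\phi_t+x\phi_y$ for some $\phi(t,y)$.
The gauge transformation~\eqref{eq:Gauge} completes the proof.
\end{proof}

The point transformations~$\Psi$ in Theorem~\ref{thm:Power} are listed in~\cite{kova2024b}.
The following two remarks show that neither this theorem nor Theorem~\ref{thm:GenSyms} extends to the whole class~$\mathcal U$.

\begin{remark}\label{rem:Darboux}
In contrast to Theorem~\ref{thm:Main}, the target in Theorem~\ref{thm:Power} cannot be an arbitrary equation from~$\mathcal U$.
Direct substitution into~\eqref{eq:Det} verifies the intertwining operators
\begin{gather*}
\beta=1\colon\quad Q=\p_x-\tfrac12\p_t-x^{-1},\quad W=2x^{-2},\\
\beta=-1\colon\quad Q=(x^{-2}\p_t-2x^{-1}\p_y)\p_x-\tfrac12\p_t^2+2x^{-2}\p_y,\quad W=6x^{-2}.
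\end{gather*}
If either of them were a symmetry operator followed by a point transformation,
this transformation would fix $(t,x,y)$ and multiply~$u$ by a function of $(t,y)$.
Then $W/p$ would be affine in~$x$, which is false.
The transformation~\eqref{eq:Duality} gives similar examples for $\beta=4$ and $\beta=6$.
The first operator comes from the classical factorization of the radial Coulomb problem~\cite{infe1951}.
The second is related to solutions of the biconfluent Heun equation in Hermite functions, cf.~\cite{ishk2017}.
\end{remark}

\begin{remark}\label{rem:NonLie}
The equation $u_{zz}=u_t+z^2u_y+zu$, $z>0$, belongs to~$\mathcal U$ and admits the symmetry operator
\[
(2z\p_y-3)\p_z+t(4\p_t\p_y-3)+8y\p_y^2.
\]
This operator is not a polynomial in Lie-symmetry operators.
Indeed, in the variable $x=z^2$ we have $p=1/(4x)$.
As in the case $\beta=1$ of the above proof, continuous point symmetries can act on $(t,z,y)$
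only by shifts of~$t$ and~$y$ and by the scalings $(t,z,y)\mapsto(\kappa^2t,\kappa z,\kappa^4y)$.
A nontrivial scaling changes the coefficient of the term~$zu$.
A multiplier of~$u$ cannot compensate for this,
since it must be independent of~$z$ and only adds a term $(\phi_t+z^2\phi_y)u$.
Hence the Lie-symmetry operators are spanned by $1$, $\p_t$ and~$\p_y$.
\end{remark}

\section{Conclusion}\label{sec:Conclusion}

Point transformations and the enveloping algebra of ${\rm sl}(2,\mathbb R)$ account for
all nondegenerate differential substitutions from the fine Kolmogorov backward equation to equations from~$\mathcal U$.
In particular, the conjecture of~\cite{kova2024a} holds,
the pseudogroup found there contains all invertible symmetry transformations of any finite order,
and Darboux transformations of this equation within~$\mathcal U$ never leave its point equivalence class.
For every real exponent, we have also found the generalized symmetries of~$\mathcal F_\beta$
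and its substitutions to the other equations with power diffusivity.
Lemma~\ref{lem:Linearity} and Theorems~\ref{thm:General} and~\ref{thm:Bound} apply to arbitrary smooth coefficients,
and the bound in Theorem~\ref{thm:Bound} is attained by~$\mathcal F_0$ for each order.

Two questions remain open.
For $\beta\ne2,3$, we have not classified the substitutions from~$\mathcal F_\beta$ to arbitrary equations from~$\mathcal U$.
By Remark~\ref{rem:Darboux}, the analogue of Theorem~\ref{thm:Main} fails for $\beta\in\{-1,1,4,6\}$.
These are the exponents that were distinguished in~\cite{kova2024b} by their Lie reductions,
and we do not know whether there are further exceptions.
In view of Remark~\ref{rem:NonLie}, it would also be of interest to characterize the equations from~$\mathcal U$
whose symmetry operators are generated by their Lie symmetries.

\begin{thebibliography}{99}\footnotesize\itemsep=0ex

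\bibitem{ande1993}
Anderson I.M., Kamran N. and Olver P.J.,
Internal, external, and generalized symmetries,
{\it Adv. Math.} {\bf 100} (1993), 53--100.

\bibitem{baru2001}
Barucci E., Polidoro S. and Vespri V.,
Some results on partial differential equations and Asian options,
{\it Math. Models Methods Appl. Sci.} {\bf 11} (2001), 475--497.

\bibitem{gelf1975}
Gel'fand I.M. and Dikii L.A.,
Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations,
{\it Russian Math. Surveys} {\bf 30} (1975), no.~5, 77--113.

\bibitem{hobb2017}
Hobby D. and Shemyakova E.,
Classification of multidimensional Darboux transformations: first order and continued type,
{\it SIGMA} {\bf 13} (2017), 010, arXiv:1605.04362.

\bibitem{infe1951}
Infeld L. and Hull T.E.,
The factorization method,
{\it Rev. Modern Phys.} {\bf 23} (1951), 21--68.

\bibitem{ishk2017}
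Ishkhanyan T.A. and Ishkhanyan A.M.,
Solutions of the bi-confluent Heun equation in terms of the Hermite functions,
{\it Ann. Physics} {\bf 383} (2017), 79--91.

\bibitem{kolm1934}
Kolmogoroff A.,
Zuf\"allige Bewegungen (zur Theorie der Brownschen Bewegung),
{\it Ann. of Math.} {\bf 35} (1934), 116--117.

\bibitem{kova2023}
Koval S.D., Bihlo A. and Popovych R.O.,
Extended symmetry analysis of remarkable (1+2)-dimensional Fokker--Planck equation,
{\it European J. Appl. Math.} {\bf 34} (2023), 1067--1098, arXiv:2205.13526.

\bibitem{kova2024b}
Koval S.D., Dos Santos Cardoso-Bihlo E. and Popovych R.O.,
Surprising symmetry properties and exact solutions of Kolmogorov backward equations with power diffusivity,
arXiv:2407.10356.

\bibitem{kova2024a}
Koval S.D. and Popovych R.O.,
Extended symmetry analysis of (1+2)-dimensional fine Kolmogorov backward equation,
arXiv:2402.08822.

\bibitem{krug2011}
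Kruglikov B.,
Finite-dimensionality in Tanaka theory,
{\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 28} (2011), 75--90, arXiv:1002.0803.

\bibitem{neus2009}
Neusser K.,
Universal prolongation of linear partial differential equations on filtered manifolds,
{\it Arch. Math. (Brno)} {\bf 45} (2009), 289--300.

\bibitem{olve1993}
Olver P.J.,
{\it Applications of Lie groups to differential equations}, 2nd ed., Springer, New York, 1993.

\bibitem{popo2024}
Popovych D.R., Koval S.D. and Popovych R.O.,
Generalized symmetries of remarkable (1+2)-dimensional Fokker--Planck equation,
arXiv:2409.10348.

\bibitem{shap1992}
Shapovalov A.V. and Shirokov I.V.,
Symmetry algebras of linear differential equations,
{\it Theoret. and Math. Phys.} {\bf 92} (1992), 697--703.

\bibitem{tsar2009}
Tsarev S.P. and Shemyakova E.,
Differential transformations of parabolic second-order operators in the plane,
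{\it Proc. Steklov Inst. Math.} {\bf 266} (2009), 219--227, arXiv:0811.1492.

\end{thebibliography}

\end{document}
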